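\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage[linesnumbered,ruled,noend]{algorithm2e}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\ip}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\Sep}{\textnormal{\textsc{Sep}}}
\newcommand{\Respond}{\textnormal{\textsc{Respond}}}
\DeclareMathOperator{\poly}{poly}
\DeclareMathOperator{\linswap}{LinSwapReg}
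\DeclareMathOperator*{\E}{\mathbb{E}}

\title{Learning and Computing Linear Correlated Equilibria\\ by Bisection}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Daskalakis, Farina, Fishelson, Pipis,
and Schneider that linear correlated equilibria of convex games can be learned
efficiently, and computed in time polynomial in $\log(1/\epsilon)$, from oracle
access to the strategy sets. Both statements follow from one lemma, whose proof
is two binary searches. The learner solves linear systems and queries a
separation oracle. Unlike earlier learners, it has no saddle-point problem,
variational inequality, or convex program to solve. The equilibrium algorithm
adds one run of the textbook ellipsoid method and one explicit linear program,
and it needs no semi-separation oracle. The same proofs cover weak oracles and
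finite precision.
\end{abstract}

\section{Introduction}

In a convex game, each player chooses a point of a convex body, and utilities
are affine in each player's choice. Normal-form, Bayesian, and extensive-form
games are examples. A \emph{linear correlated equilibrium} is a distribution
over strategy profiles under which no player gains by passing their
recommendation through an affine map of their strategy set into itself. The
corresponding benchmark in online learning is \emph{linear swap regret}.

The classical approach to such notions is to optimize over the deviations
\citep{ggm}. \citet{dffps} showed that this approach is blocked here: given
only an oracle for a body $\cP$, testing whether an affine map sends $\cP$ into
itself can require exponentially many queries. They nevertheless proved the
following theorem.

\begin{theorem}[{\citealp[Theorem 1.1]{dffps}}; formal versions in
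Theorems~\ref{thm:learn} and~\ref{thm:compute}]\label{thm:main}
Suppose that strategy sets are well-bounded convex bodies given by oracles.
\begin{enumerate}
\item A learner in dimension $d$ can guarantee linear swap regret
$\poly(d)\sqrt T$ against any $T$ bounded linear losses, in polynomial time per
round.
\item An $\epsilon$-approximate linear correlated equilibrium of a convex game
can be computed in time polynomial in the size of the game and
$\log(1/\epsilon)$.
\end{enumerate}
\end{theorem}

Their proof surrounds the set of deviations by changing outer approximations,
which are refined by a \emph{semi-separation oracle}. \citet{affls} and
\citet{fp} have since given much shorter proofs of the first part. Each of
these calls a solver in every round, for a zero-sum game over $\cP$ in one case
and for an expected variational inequality in the other. The proofs of the
second part that we know still use semi-separation. This suggests a question.

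\begin{quote}\itshape
\textbf{Question:} Do both parts of Theorem~\ref{thm:main} follow from a single
elementary step that involves no optimization, either over the deviations or
over the strategies?
\end{quote}

We show that they do, and that the step is a one-dimensional search. The
resulting proof gives the full quantitative statements of \citet{dffps},
including their versions for weak oracles. The regret bound for a body lying
between two concentric balls is proved from first principles. The computational
part also uses the volume guarantee of the ellipsoid method and the polynomial
solvability of linear programs.

\subsection{Technical Approach}\label{sec:approach}

We describe the argument here in exact arithmetic. Let $\cP$ contain the unit
ball, let losses satisfy $|\ip{\ell,q}|\le 1$ on $\cP$, and write
$\hat p=(p,1)$. The regret against any affine deviation is a linear function of
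the matrix $\sum_t \ell_t\hat p_t^\top$, so we would like to keep this matrix
small. That is impossible in general, but there is some freedom. If $v$ is an
outward normal to $\cP$ at $p$, then $\ip{v,p-\phi(p)}\ge0$ for every map
$\phi$ of $\cP$ into itself. Replacing $\ell$ by $\ell+v$ can therefore only
increase the regret, and it is enough to control
\[
U=\sum_t(\ell_t+v_t)\,\hat p_t^\top .
\]
The norm of $U$ grows like $\sqrt T$ if each new term has nonpositive inner
product with the sum so far. So, given $U=[A\mid c]$, we want $p$ and $v$ with
\begin{equation}\label{eq:goal}
\ip{\ell+v,\;Ap+c}\le 0\qquad\text{for every loss }\ell .
\end{equation}

To find them, follow the curve $x(\lambda)=-(A+\lambda I)^{-1}c$ as $\lambda$
decreases from $\infty$ to $0$. It starts at the origin and satisfies
$Ax(\lambda)+c=-\lambda x(\lambda)$. If it never leaves $\cP$, it ends at a
point $p$ with $Ap+c=0$, and $v=0$ works. Otherwise it meets the boundary at a
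point $p$ with $Ap+c=-\lambda p$. The outward normal at $p$, scaled so that
$\ip{v,p}=1$, then gives
\[
\ip{\ell+v,\;Ap+c}=-\lambda\,(\ip{\ell,p}+1)\le0 .
\]
Any point at which the curve crosses the boundary will do, so bisection
suffices to find one.

The learner plays this point in every round. To compute an equilibrium, we let
the ellipsoid method choose the matrices $U$ instead. Inequality
\eqref{eq:goal} supplies a cut at every $U$, and these cuts force some convex
combination of the matrices $(\ell+v)\hat p^\top$ to be nearly zero. The
weights of that combination are the equilibrium.

\subsection{Related Work}

\paragraph{Learning.}
The learner of \citet{dffps} extends the fixed-point reduction of \citet{ggm}
through four layers: semi-separation, a shell ellipsoid method, shell
projection, and shell gradient descent. \citet{fp} instead best respond to
multicalibrated forecasts, which they obtain by solving an expected variational
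inequality in each round.

The closest earlier proof, and the simplest that we know, is that of
\citet{affls}, who apply the response-based approachability algorithm of
\citet{bs}. We take two ideas from it. One is to correct the regret matrix by
terms that cannot lower the regret against any deviation. The other is to bound
the corrected sum by the Pythagorean argument of \citet{blackwell}. The
difference lies in how the strategy and the correction are found. Their step
computes both sides of a minimax equilibrium of a bilinear game between $\cP$
and the loss set, and then a best response. It thus relies on the minimax
theorem and on an algorithm for saddle points over a body given by an oracle.
Our step places the correction at the point that is played, and replaces all of
this by Algorithm~\ref{alg:respond}. With a preconditioner based on the John
ellipsoid, \citet{affls} also obtain the optimal dependence on the dimension.
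We do not pursue that here.

\paragraph{Computation.}
Running the ellipsoid method on an infeasible system and then mixing the
responses is the Ellipsoid Against Hope technique of \citet{pr}, generalized by
\citet{fpipis}. See also the accuracy certificates of \citet{nor}.
\citet{dffps} use it with two kinds of cuts, one from fixed points and one from
semi-separation, which itself solves a convex program over $\cP$. They need a
ball inside the set of deviations, and they finish with a minimax problem over
an outer approximation of that set. Later treatments keep the semi-separation
oracle \citep{evi,frontier,dfz}. We need only the most basic form of the
technique (Lemma~\ref{lem:hull}), in which the deviations do not appear.

\paragraph{Other sources.}
The dichotomy in Section~\ref{sec:approach} is the affine case of the
Leray--Schauder alternative; see \citet{schaefer}. Adding an outward normal to
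a loss is the device behind reductions from constrained to unconstrained online
learning \citep{co,mhammedi}, and \citet{mhammedi} also locates the boundary by
bisection. \citet{pm} play fixed points that are damped by a fixed amount, in
order to make them stable. To our knowledge, searching over the amount of
damping to obtain \eqref{eq:goal} is new.

\section{Preliminaries}

\subsection{Notation}

For vectors and matrices alike, $\ip{\cdot,\cdot}$ is the entrywise inner
product, $\norm{\cdot}$ is the associated Euclidean (Frobenius) norm, and
$\norm{\cdot}_\infty$ is the largest absolute value of an entry. The closed
ball with center $a$ and radius $r$ is $\cB(a,r)$. For $x\in\R^d$ we put
$\hat x=(x,1)\in\R^{d+1}$. A matrix $U=[A\mid c]\in\R^{d\times(d+1)}$ then
satisfies $U\hat x=Ax+c$ and
\begin{equation}\label{eq:trace}
\ip{U,\,g\hat x^\top}=\ip{g,\,U\hat x}\qquad\text{for all }g,x\in\R^d .
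\end{equation}

\subsection{Regret and Equilibrium under Linear Deviations}

For a convex body $\cP\subset\R^d$, let $\Phi(\cP)$ be the set of affine maps
$\phi$ with $\phi(\cP)\subseteq\cP$. In round $t$, a learner chooses
$p_t\in\cP$ and is then shown a loss vector $\ell_t$. Its linear swap regret is
\[
\linswap_T=\max_{\phi\in\Phi(\cP)}\ \sum_{t=1}^T\ip{\ell_t,\,p_t-\phi(p_t)} .
\]

\begin{definition}
A \emph{convex game} consists of convex bodies $\cP_i\subset\R^{d_i}$ and
utilities $u_i:\cP_1\times\dots\times\cP_n\to[-1,1]$, $i=1,\dots,n$, each
affine in every argument. A distribution $\mu$ over profiles is an
\emph{$\epsilon$-approximate linear correlated equilibrium} if
\[
\E_{p\sim\mu}\bigl[u_i(\phi(p_i),p_{-i})-u_i(p)\bigr]\le\epsilon
\qquad\text{for all $i$ and all }\phi\in\Phi(\cP_i).
\]
\end{definition}

We call $\cP$ \emph{$R$-round}, for an integer $R\ge1$, if
$\cB(0,1)\subseteq\cP\subseteq\cB(0,R)$. A loss $\ell$ is \emph{normalized} if
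$|\ip{\ell,q}|\le1$ for all $q\in\cP$. For an $R$-round body this implies
$\norm\ell\le1$.

For $\phi\in\Phi(\cP)$, let $D_\phi$ be the matrix with
$D_\phi\hat x=x-\phi(x)$. We need only the following bound on its size.

\begin{lemma}\label{lem:size}
If $\cP$ is $R$-round and $\phi\in\Phi(\cP)$, then every column of $D_\phi$ has
norm at most $2R$.
\end{lemma}
\begin{proof}
The map $f(x)=x-\phi(x)$ has norm at most $2R$ on $\cP$. The columns are $f(0)$
and $\frac12(f(e_j)-f(-e_j))$ for $j=1,\dots,d$, and $0,\pm e_j\in\cP$.
\end{proof}

\subsection{Oracles and the Ellipsoid Method}\label{sec:oracles}

Inputs, losses, and oracle answers are rational, and an oracle's answer has
length polynomial in that of the query. Running times count bit operations and
oracle calls, and may depend polynomially on the encoding length of these data.

We access an $R$-round body only through the following separation routine.
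Given a point $y$ and a tolerance $\gamma>0$, the call $\Sep(y,\gamma)$ does one
of two things:
\begin{itemize}
\item it \emph{accepts}, in which case $y\in\cP$; or
\item it \emph{rejects} and returns $v$ with $2\le\norm v\le4$ and
$\ip{v,q-y}\le\gamma$ for all $q\in\cP$.
\end{itemize}
An exact separation oracle implements $\Sep$: multiply its normal vector by a
suitable power of two. A weak oracle does too (Appendix~\ref{app:weak}).

Section~\ref{sec:compute} uses the standard guarantee of the central-cut
ellipsoid method, in the following form.

\begin{fact}[{\citealp[Theorem 3.2.1]{gls}}]\label{fact:ellipsoid}
Given $N$ and a rational $\rho\in(0,1)$, the ellipsoid method adaptively queries
points $W_1,W_2,\ldots\in\Q^N$ and receives a nonzero vector $C_j\in\Q^N$ in
answer to each $W_j$. The number and lengths of the queries are
$\poly(N,\log(1/\rho))$, and the method runs in polynomial time. Whatever the
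answers are, when it stops the set
\[
\{W\in\cB(0,1):\ \ip{C_j,W}\ge\ip{C_j,W_j}\text{ for all }j\}
\]
contains no ball of radius $\rho$.
\end{fact}

\section{Responding to a Matrix by Bisection}\label{sec:respond}

In this section we prove an approximate version of \eqref{eq:goal}.
Algorithm~\ref{alg:respond} first finds two nearby values of $\lambda$ at which
$x(\lambda)$ is accepted and rejected. The two points may still be far apart,
since the curve can have poles. A second search, along the segment between
them, brings them together.

\begin{algorithm}[ht]
\caption{$\Respond(U,\delta)$}\label{alg:respond}
\DontPrintSemicolon
\KwData{$R$-round body $\cP\subset\R^d$}
\KwIn{$U=[A\mid c]$ and $\delta\in(0,1]$; write
$x(\lambda)=-(A+\lambda I)^{-1}c$}
$\gamma\gets\delta/(5R)$,\quad $\alpha\gets0$,\quad
$\beta\gets1+\sum_{i,j}|U_{ij}|$\;
\While{$\beta-\alpha>\gamma$}{
  Pick $\lambda$ in the middle third of $[\alpha,\beta]$ with $A+\lambda I$
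  invertible\;
  If $\Sep(x(\lambda),\gamma)$ accepts, set $\beta\gets\lambda$; otherwise set
  $\alpha\gets\lambda$\;
}
\lIf{$\alpha=0$}{\Return $(x(\beta),0)$}
$p\gets x(\beta)$,\quad $y\gets x(\alpha)$\;
\While{$\norm{p-y}>\gamma$}{
  $z\gets(p+y)/2$\;
  If $\Sep(z,\gamma)$ accepts, set $p\gets z$; otherwise set $y\gets z$\;
}
\Return $(p,v)$, where $v$ is the vector returned when $y$ was rejected\;
\end{algorithm}

\begin{lemma}[Response]\label{lem:respond}
Let $\cP$ be $R$-round. Algorithm~\ref{alg:respond} runs in time polynomial in
the encoding length of $(U,\delta,R)$. It returns $p\in\cP$ and $v$ with
$\norm v\le4$ such that
\begin{enumerate}
\item[(a)] $\ip{v,q-p}\le\delta$ for all $q\in\cP$;
\item[(b)] $\ip{\ell+v,\,U\hat p}\le\delta$ for all normalized $\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
Initially $\beta>\norm A+\norm c$. Hence $A+\beta I$ is invertible and
$\norm{x(\beta)}\le\norm c/(\beta-\norm A)<1$, so $x(\beta)\in\cP$. The first
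loop keeps $x(\beta)$ in $\cP$, and it changes $\alpha$ only to a positive
value for which $x(\alpha)$ was rejected. The second loop keeps $p$ in $\cP$
and $y$ rejected. From now on, all variables have their final values, and
$(p,v)$ is the output.

If $\alpha=0$, then $v=0$ and (a) is trivial. If $\alpha>0$, then for all
$q\in\cP$,
\[
\ip{v,q-p}=\ip{v,q-y}+\ip{v,y-p}\le\gamma+4\gamma\le\delta ,
\]
which is (a). Taking $q=v/\norm v$ also gives $\ip{v,p}\ge2-\delta\ge1$. So in
both cases,
\begin{equation}\label{eq:sign}
\alpha\,\ip{\ell+v,p}\ge0\qquad\text{for all normalized }\ell .
\end{equation}

If $\alpha>0$, then $p=(1-\theta)x(\alpha)+\theta x(\beta)$ for some
$\theta\in[0,1]$. Since $Ax(\lambda)+c=-\lambda x(\lambda)$, we get
\[
U\hat p=-\alpha p-\theta(\beta-\alpha)\,x(\beta).
\]
If $\alpha=0$, then $p=x(\beta)$ and the same identity holds with $\theta=1$.
The last term has norm at most $\gamma R$, and $\norm{\ell+v}\le5$. With
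\eqref{eq:sign}, this gives $\ip{\ell+v,U\hat p}\le5\gamma R=\delta$, which is
(b).

It remains to bound the running time. The polynomial $\det(A+\lambda I)$ has at
most $d$ roots, so one of the $d+1$ values
$\lambda=\alpha+\frac{j}{3d}(\beta-\alpha)$, $d\le j\le2d$, can always be
picked. Each step of the first loop multiplies $\beta-\alpha$ by at most $2/3$
and adds $O(\log(3d))$ bits to the endpoints. The points $x(\lambda)$ thus
solve linear systems of polynomial size, and so have polynomial length. The
second loop halves $\norm{p-y}$ at each step, so it too takes polynomially many
steps.
\end{proof}

We will use the lemma through the following consequence.

\begin{corollary}\label{cor:three}
Let $(p,v)=\Respond(U,\delta)$, let $\ell$ be any normalized loss, and put
$Z=(\ell+v)\hat p^\top$. Then
\[
\norm Z\le8R,\qquad \ip{U,Z}\le\delta,\qquad\text{and}\qquad
\ip{\ell,p-\phi(p)}\le\ip{D_\phi,Z}+\delta\quad\text{for all }\phi\in\Phi(\cP).
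\]
\end{corollary}
\begin{proof}
First, $\norm Z\le5\sqrt{R^2+1}\le8R$. By \eqref{eq:trace}, the second
inequality is (b). For the third, \eqref{eq:trace} gives
$\ip{\ell,p-\phi(p)}=\ip{D_\phi,Z}+\ip{v,\phi(p)-p}$, and (a) applies with
$q=\phi(p)$.
\end{proof}

\section{Minimizing Linear Swap Regret over a Convex Body}\label{sec:learn}

The learner keeps the sum of the matrices $Z$ and responds to it. The rounding
in Algorithm~\ref{alg:learn} serves only to keep encoding lengths bounded. The
horizon need not be known.

\begin{algorithm}[ht]
\caption{Linear swap regret minimization}\label{alg:learn}
\DontPrintSemicolon
\KwData{$R$-round body $\cP\subset\R^d$}
$U_0\gets0\in\R^{d\times(d+1)}$\;
\For{$t=1,2,\dots$}{
  $\tilde U\gets U_{t-1}$ with each entry rounded down to a multiple of
  $1/(d+1)$\;
  $(p_t,v_t)\gets\Respond(\tilde U,1/t)$\;
  Play $p_t$ and observe the normalized loss $\ell_t$\;
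  $U_t\gets U_{t-1}+Z_t$, where $Z_t=(\ell_t+v_t)\hat p_t^\top$\;
}
\end{algorithm}

Recall that $\cP$ is in \emph{isotropic position} if a uniformly random
$x\in\cP$ has $\E x=0$ and $\E xx^\top=I$. Such a body is $(d+1)$-round
\citep{kls}. The second statement below is Theorem~4.5 of \citet{dffps}.

\begin{theorem}\label{thm:learn}
Let $\cP\subset\R^d$ be $R$-round. For every $T$ and every sequence of
normalized losses, Algorithm~\ref{alg:learn} takes time $\poly(d,T,\log R)$ per
round and guarantees
\[
\linswap_T\le22R^2\sqrt{(d+1)T}.
\]
In particular, if $\cP$ is in isotropic position and the losses lie in
$[-1,1]^d$, then running it on rescaled losses gives
$\linswap_T=O(d^4\sqrt T)$ in time $\poly(d,T)$ per round.
\end{theorem}

\begin{proof}
In round $t$ we have $\norm{U_{t-1}-\tilde U}\le1$, so
Corollary~\ref{cor:three} gives $\ip{U_{t-1},Z_t}\le1+8R$. Therefore
\[
\norm{U_t}^2=\norm{U_{t-1}}^2+2\ip{U_{t-1},Z_t}+\norm{Z_t}^2
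\le\norm{U_{t-1}}^2+82R^2 ,
\]
and $\norm{U_T}\le10R\sqrt T$. Summing the last inequality of
Corollary~\ref{cor:three} over the rounds gives, for every $\phi\in\Phi(\cP)$,
\begin{equation}\label{eq:regret}
\sum_{t=1}^T\ip{\ell_t,p_t-\phi(p_t)}\le\ip{D_\phi,U_T}+\sum_{t=1}^T\frac1t
\le\bigl(10R\norm{D_\phi}+2\bigr)\sqrt T .
\end{equation}
By Lemma~\ref{lem:size}, $\norm{D_\phi}\le2R\sqrt{d+1}$, which proves the
regret bound.

The entries of $\tilde U$ are multiples of $1/(d+1)$ of magnitude
$O(R\sqrt T)$. So each call to $\Respond$ takes polynomial time, and $U_t$ is a
sum of at most $T$ matrices of polynomial length.

In the isotropic case, take $R=d+1$ and divide the losses by
$\lceil\sqrt d\,\rceil(d+1)$ to normalize them. The regret for the original
losses is then $O(d^{3/2}\cdot d^{5/2}\sqrt T)=O(d^4\sqrt T)$.
\end{proof}

\begin{remark}
In isotropic position $\E\hat x\hat x^\top=I$, so
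$\norm{D_\phi}^2=\E\norm{x-\phi(x)}^2\le4R^2$. Using this in \eqref{eq:regret}
improves the second bound to $O(d^{7/2}\sqrt T)$.
\end{remark}

\begin{remark}
A body in general position is handled by a change of coordinates, as in
\citet{dffps}. If $x=My+a$ with $M$ invertible, then replacing each loss $\ell$
by $M^\top\ell$ leaves linear swap regret unchanged. For a well-bounded body,
coordinates in which it is $\poly(d)$-round can be computed in
oracle-polynomial time \citep[Section 4.6]{gls}.
\end{remark}

\section{Computing a Linear Correlated Equilibrium in Polynomial Time}
\label{sec:compute}

Section~\ref{sec:learn} used the inequality $\ip{U,Z}\le\delta$ to make the
uniform average of $T$ matrices $Z$ have norm $O(R/\sqrt T)$. Offline, we are
free to choose both the queries $U$ and the weights of the average. The same
inequality then gives exponential convergence.

\subsection{Finding a Convex Combination near Zero}

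The next lemma is the standard argument behind Ellipsoid Against Hope, with no
reference to a game.

\begin{lemma}\label{lem:hull}
Let $0<\xi\le1\le G$ be rational. Suppose that for every rational $U\in\R^N$
with $\norm U\le1$ we can compute in polynomial time a vector $Z(U)$ with
\[
\norm{Z(U)}\le G\qquad\text{and}\qquad\ip{U,Z(U)}\le\xi .
\]
Then in polynomial time we can find $k=\poly(N,\log(G/\xi))$ points
$U^1,\dots,U^k$ and a probability vector $w\in\R^k$ with
$\norm{\sum_jw_jZ(U^j)}_\infty\le4\xi$.
\end{lemma}

\begin{proof}
Run the method of Fact~\ref{fact:ellipsoid} with $\rho=\xi/(2G)$. Answer a query
$U$ with $-U$ if $\norm U>1$, and with $Z(U)$ otherwise. (If some $Z(U)$ is
zero, we are done.) Answers of the first kind remove no point of the unit ball.
So there are $k\ge1$ answers of the second kind, say $Z^j=Z(U^j)$.

Let $S$ be the point of least norm in the convex hull of $Z^1,\dots,Z^k$. Then
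$\ip{Z^j,S}\ge\norm S^2$ for all $j$. Suppose that $\norm S>4\xi$. The ball of
radius $\rho$ around $S/(2\norm S)$ lies in the unit ball, and each of its
points $W$ satisfies
\[
\ip{Z^j,W}\ge\tfrac12\norm S-\rho G>\xi\ge\ip{Z^j,U^j}\qquad\text{for all }j.
\]
This contradicts Fact~\ref{fact:ellipsoid}, so $\norm S\le4\xi$. The explicit
linear program
\[
w\ge0,\qquad\sum_jw_j=1,\qquad\Bigl\|\sum_jw_jZ^j\Bigr\|_\infty\le4\xi
\]
is therefore feasible, and we solve it in polynomial time.
\end{proof}

\subsection{From Responses to an Equilibrium}

We access the utilities under the same assumption as \citet{dffps}.

\begin{assumption}[Polynomial utility gradient property; \citealp{fpipis}]
\label{ass:grad}
Given a profile $p$ and a player $i$, one can compute in polynomial time the
vector $g_i(p)$ such that $u_i(q,p_{-i})-u_i(p)=\ip{g_i(p),q-p_i}$ for all
$q\in\cP_i$.
\end{assumption}

The following is Theorem~5.4 of \citet{dffps}.

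\begin{theorem}\label{thm:compute}
Consider an $n$-player convex game that satisfies Assumption~\ref{ass:grad}.
Suppose that each $\cP_i$ is given by a separation oracle and satisfies
$\cB(a_i,r_i)\subseteq\cP_i\subseteq\cB(0,R_i)$.\footnote{The center $a_i$ need
not be supplied. In oracle-polynomial time, the algorithm of
\citet[Theorem 4.6.1]{gls} finds an ellipsoid containing $\cP_i$ that lies in
$\cP_i$ once it is shrunk about its center by a factor $\sqrt{d_i}(d_i+1)$. Its
semi-axes are at least $r_i$, so its center can serve as $a_i$, with
$r_i/(d_i+1)^2$ in place of $r_i$.}
Then an $\epsilon$-approximate linear correlated equilibrium can be computed in
time
\[
\poly\Bigl(\sum_id_i,\ \log(1/\epsilon),\ \sum_i\log(R_i/r_i)\Bigr).
\]
It is supported on polynomially many strategy profiles, so in particular it is
a mixture of polynomially many product distributions.
\end{theorem}

\begin{proof}
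Apply the change of coordinates $x\mapsto(x-a_i)/r_i$ to each $\cP_i$. This
preserves equilibria and Assumption~\ref{ass:grad}, and it makes every $\cP_i$
an $R$-round body for $R=\lceil\max_i2R_i/r_i\rceil$. Assume $\epsilon\le1$,
and put
\[
N=\sum_id_i(d_i+1),\qquad\delta=\frac{\epsilon}{18nNR}.
\]

View $U\in\R^N$ as a tuple of matrices $U_i\in\R^{d_i\times(d_i+1)}$. Compute
$(p_i,v_i)=\Respond(U_i,\delta)$ on each $\cP_i$, and let $p=(p_1,\dots,p_n)$.
Then set
\[
\ell_i=-\tfrac12g_i(p),\qquad Z_i=(\ell_i+v_i)\hat p_i^\top,\qquad
Z(U)=(Z_1,\dots,Z_n).
\]
Each $\ell_i$ is normalized, because
$\ip{\ell_i,q}=\frac12\bigl(u_i(0,p_{-i})-u_i(q,p_{-i})\bigr)\in[-1,1]$ for
$q\in\cP_i$. Corollary~\ref{cor:three} holds for every normalized loss, so it
does not matter that $\ell_i$ depends on $p$. It gives $\norm{Z(U)}\le8nR$ and
$\ip{U,Z(U)}\le n\delta$.

Apply Lemma~\ref{lem:hull} with $G=8nR$ and $\xi=n\delta$. We obtain points
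$U^j$ and weights $w_j$ such that $\bar Z=\sum_jw_jZ(U^j)$ satisfies
$\norm{\bar Z}_\infty\le4n\delta$. Let $p^j$ and $\ell_i^j$ be the profile and
the losses computed at $U^j$, and let $\mu$ give probability $w_j$ to $p^j$.

Fix a player $i$ and a map $\phi\in\Phi(\cP_i)$. The matrix $D_\phi$ has at
most $N$ entries, each at most $2R$ in absolute value by Lemma~\ref{lem:size}.
By the last inequality of Corollary~\ref{cor:three},
\begin{align*}
\E_{p\sim\mu}\bigl[u_i(\phi(p_i),p_{-i})-u_i(p)\bigr]
&=2\sum_jw_j\ip{\ell_i^j,\,p_i^j-\phi(p_i^j)}\\
&\le2\ip{D_\phi,\bar Z_i}+2\delta
\ \le\ 16nNR\,\delta+2\delta\ \le\ \epsilon .
\end{align*}
The running time and the size of the support are polynomial in $N$ and
$\log(R/\epsilon)$, by Lemmas~\ref{lem:respond} and~\ref{lem:hull}.
\end{proof}

\appendix
\section{Weak Oracles}\label{app:weak}

Let $\cP^{+\eta}=\cP+\cB(0,\eta)$ and
$\cP^{-\eta}=\{x:\cB(x,\eta)\subseteq\cP\}$. On input $(z,\eta)$, a \emph{weak
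separation oracle} either asserts that $z\in\cP^{+\eta}$, or returns $h$ with
$\norm h_\infty=1$ and $\ip{h,x}\le\ip{h,z}+\eta$ for all $x\in\cP^{-\eta}$
\citep[Definition 2.1.13]{gls}.

\begin{lemma}
For an $R$-round body, $\Sep(y,\gamma)$ with $\gamma\le1$ can be implemented by
one call to a weak separation oracle.
\end{lemma}
\begin{proof}
Let $\eta=\gamma/\bigl(4(R+\norm y_1+1)\bigr)$. Since $\cP$ is convex and
contains the unit ball,
\[
\cP^{+\eta}\subseteq(1+\eta)\cP\qquad\text{and}\qquad
(1-\eta)\cP\subseteq\cP^{-\eta}.
\]
Query $z=(1+\eta)y$. If the oracle asserts that $z\in\cP^{+\eta}$, then
$y\in\cP$ and we accept. Otherwise, every $q\in\cP$ satisfies
$(1-\eta)\ip{h,q}\le(1+\eta)\ip{h,y}+\eta$. As $\norm h\ge1$, this gives
\[
\ip{h,q-y}\le\eta\,(\ip{h,q+y}+1)\le\tfrac{\gamma}{4}\norm h .
\]
We reject and return $h$, scaled by a power of two to have norm in $[2,4]$.
\end{proof}

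Theorems~\ref{thm:learn} and~\ref{thm:compute} therefore hold unchanged with
weak oracles. The weak-oracle theorems of \citet{dffps} allow strategies in
$\cP^{+\eta}$ and consider only deviations that map $\cP^{+\eta}$ into
$\cP^{-\eta}$. Our strategies lie in $\cP$, and all such deviations belong to
$\Phi(\cP)$, so those theorems follow as well.

\end{document}
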